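# A short proof of the Possamaï–Rossato theorem on contracting with accidents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Possamaï and Rossato characterised the principal's value in Sannikov's model with accidents. For a very impatient principal the problem degenerates. Otherwise the value is the unique viscosity solution of an integro-differential obstacle problem. We give a short proof that starts from the definition of a contract. Supersolutions are concave, so averaging their translates produces smooth supersolutions. This one fact gives both verification and comparison. We also show by example that the printed statement needs the corrections made here.

## 1. Introduction

Possamaï and Rossato [PR] add accidents to the contracting model of Sannikov [S]. Their main result, [PR, Theorem 5.7], extends the accident-free analysis of Possamaï and Touzi [PT]. Their proof is the only one I know. Recent work on limited liability [BDV] and on concavity of the principal's value [HT] concerns different, finite-horizon models.

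The main contribution of this paper is a simpler proof.

| Step | In [PR] | Here |
|---|---|---|
| From contracts to the equation | Dynamic programming for the agent, $L^p$ estimates for backward SDEs, then dynamic programming for the principal (quoted as standard) | A deviation argument, a finite covering and a Perron bump |
| Growth of the value | Case-by-case formulas for the face-lifted utility, and duality for the first-best problem | Jensen's inequality |
| Comparison | A Tietze-type extension, doubling of variables, the Crandall–Ishii lemma, and a case analysis for the jump constraint | The averaged supersolution is itself a test function |
| Degenerate case | Lévy scale functions and moment estimates | An explicit bounded contract |

The proof needs neither [PR, Assumption 3.2] nor convexity of the effort cost. It also shows that bounded contracts suffice, and it bounds the value near zero. The counterexample in Section 7 appears to be new.

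No result of [PR] or [PT] is used. The tools are Itô's formula, Girsanov's theorem, the strong Markov property, martingale representation, and almost everywhere differentiability of monotone functions.

Several ideas are borrowed:

- Continuation utilities and the deviation argument come from [S].
- Concavity of supersolutions and postponement of payments appear in [PT, PR].
- Smoothing by averaging translates is Krylov's idea [K]; see also [BN]. Describing a value through smooth supersolutions goes back to [FV].
- The covering argument follows [BT]. The bump is Ishii's [I]; compare [BS].

## 2. The model and the theorem

### Data

The agent and the principal discount at rates $r,\rho>0$. Put $\delta=r/\rho$. Let $F$ be minus the inverse of the agent's utility. It is continuous, concave and strictly decreasing on $[0,\infty)$, with $F(0)=0$. For some $\gamma>1$,
$$C^{-1}(1+y^\gamma)\le 1-F(y)\le C(1+y^\gamma).\tag{1}$$
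Throughout, $C$ denotes a positive constant that may change.

The action sets $A\subset[0,\bar a]$ and $B\subset[\underline b,m]$ are compact and contain the endpoints of these intervals. Here $0<\underline b<m\wedge\bar a$, and $\underline b$ is called $\varepsilon_m$ in [PR]. Put $M=\bar a-\underline b$. The cost $h$ is $C^2$ on $[0,\bar a]\times[\underline b,m]$, strictly increasing in $a$ and strictly decreasing in $b$, with $h(0,m)=0$. We call the action $(0,m)$ *idle*.

The filtration is the augmented one generated by a Brownian motion $W$ and an independent Poisson measure $N(dt,d\ell)$ with intensity $dt\,\Phi(d\ell)$. The accident law $\Phi$ has mean $m$. Fix $\sigma>0$.

An *effort* is a predictable $A\times B$-valued process $\nu=(\alpha,\beta)$ whose Girsanov density is a uniformly integrable martingale. Under the resulting measure $P^\nu$, the process $W^\nu=W-\int\alpha\,dt/\sigma$ is a Brownian motion, and $\tilde N^\nu=N-(\beta_t/m)\,dt\,\Phi(d\ell)$ is the compensated jump measure.

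We use martingale representation in the following form [JS, Theorems III.4.34 and III.5.24]. Every $P^\nu$-martingale equals a constant plus $\int z\,dW^\nu+\iint j\,d\tilde N^\nu$, with predictable integrands satisfying $\int_0^t(z_s^2+\int|j_s|\,d\Phi)\,ds<\infty$ almost surely for all $t$.

### Contracts

A *contract* consists of a stopping time $\tau$, a predictable payment rate $\eta\ge0$, and an $\mathcal F_\tau$-measurable final payment $\zeta\ge0$. Payments are measured in utility. With the convention $\eta_t=\zeta$ for $t>\tau$, the two payoffs are
$$J^A=E^\nu\!\int_0^\infty\! re^{-rt}\big(\eta_t-h(\nu_t)1_{t\le\tau}\big)dt,\qquad 
J^P=E^\nu\!\int_0^\infty\!\rho e^{-\rho t}\big((\alpha_t-\beta_t)1_{t\le\tau}+F(\eta_t)\big)dt .$$
A *best response* maximises $J^A$, and the maximum is the *agent's value*. It is nonnegative, because the agent may idle.

In [PR] a contract is *admissible* if it satisfies a moment condition. We use only two consequences. Admissible contracts have finite agent's value, and contracts with bounded $\tau,\eta,\zeta$ are admissible.

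Let $v(y)$ be the supremum of $J^P$ over admissible contracts and best responses with agent's value exactly $y$. The principal's value under the participation constraint "at least $y$" is
$$V(y)=\sup_{x\ge y}v(x).$$
Clearly $F\le v\le M$. Also $v(0)=0$: if the agent's value is zero, then idling earns nothing, so all payments vanish and he idles.

The *face-lifted utility* is the best payoff from a deterministic contract:
$$\bar F(y)=\sup\Big\{e^{-\rho T}F(\zeta)+\int_0^T\!\rho e^{-\rho t}(F(p_t)-m)\,dt\ :\ e^{-rT}\zeta+\int_0^T\! re^{-rt}p_t\,dt=y\Big\}.$$
Here $T\in[0,\infty]$ and $p,\zeta\ge0$. Thus $F\le\bar F\le0$.

### The equation

A *control* is a tuple $c=(\eta,z,j,a,b)$ with $\eta\ge0$, $z\in\mathbb R$ and $j\in L^1(\Phi)$, such that $(a,b)$ maximises
$$G(a,b)=az+\frac b{mr}\int j\,d\Phi-h(a,b)$$
over $A\times B$. It is *allowed at $y$* if $y+j\ge0$ $\Phi$-a.e. It is *simple* if $j\equiv-k$ for a constant $k\ge0$. Put $\kappa=r\delta\sigma^2/2$, $f^c=a-b+F(\eta)$, and
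$$L^c\varphi(y)=\delta\big(y-\eta+h(a,b)\big)\varphi'(y)+\kappa z^2\varphi''(y)+\frac b{m\rho}\int\big[\varphi(y+j)-\varphi(y)-j\varphi'(y)\big]d\Phi .$$

Fix $\mu\ge\gamma$. Let $H\varphi(y)$ be the supremum of $f^c+L^c\varphi(y)$ over controls allowed at $y$ with $j\in L^\mu(\Phi)$. The equation is
$$\min\{v-\bar F,\ v-Hv\}=0\ \text{ on }(0,\infty),\qquad v(0)=0.\tag{2}$$
This is the equation of [PR]. In their notation, $j=ru^{\rm A}$ and $H\varphi=\delta y\varphi'-F^\star(\delta\varphi')+\mathcal J^{\rm SB}(y,\varphi',\varphi'',\varphi)$.

Subsolutions, supersolutions and test functions are defined on $[0,\infty)$ and bounded in absolute value by $C(1+y^\mu)$. Test functions are $C^2$ on $(0,\infty)$. We say that $\varphi$ *touches $w$ from below at $y$* if $\varphi\le w$ everywhere and $\varphi(y)=w(y)$. Touching from above is defined likewise.

A *supersolution* is a lower semicontinuous $w$ such that $w(y)\ge\max\{\bar F(y),H\varphi(y)\}$ whenever a test function $\varphi$ touches $w$ from below at $y>0$. A *subsolution* is an upper semicontinuous $u$ such that
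$$u(y)\le\max\{\bar F(y),H\varphi(y)\}\tag{3}$$
whenever a test function $\varphi$ touches $u$ from above at $y>0$ and $\varphi''(y)\ne0$.

Note that $H\varphi(y)=+\infty$ when $\varphi''(y)>0$. Omitting $\varphi''(y)=0$ is therefore the usual convention of replacing a discontinuous operator by its semicontinuous envelope.

> **Theorem.**
>
> (i) If $\gamma\delta\le1$, then $v(y)\to M$ as $y\to\infty$, so $V\equiv M$ on $[0,\infty)$. No contract attains this value.
>
> (ii) If $\gamma\delta>1$, then $v$ is concave and continuous on $[0,\infty)$, and $\bar F\le v\le\bar F+M+m$. It is the unique continuous viscosity solution of (2) whose difference from $\bar F$ is bounded. It satisfies (3) also when $\varphi''(y)=0$, unless it is affine near $y$. Finally, $V'(0+)\le0$.

**Relation to the printed statement.** Theorem 5.7 of [PR] uses one symbol, $v^{\rm SB}$, and cannot hold word for word. The differences are as follows, and each is forced.

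1. Part (i) concerns $V$. It fails for $v$, since $v(0)=0$. The proof in [PR] also sends the agent's initial utility to infinity.
2. Equation (2) concerns $v$. The printed clause "$(v^{\rm SB})'(0)\le0$ if $\delta>1$" is true for $V$ but false for $v$.
3. Definition 5.4 of [PR] requires (3) whenever $\varphi''(y)=0$. Uniqueness in our sense implies uniqueness in that sense. Existence in that sense can fail.

Section 7 proves the failures claimed in 2 and 3.

## 3. Plans, and the proof of (i)

Given an effort $\nu$ and predictable $\eta,z,j$, consider
$$dY_t=r\big(Y_t-\eta_t+h(\nu_t)\big)dt+r\sigma z_t\,dW^\nu_t+\int j_t(\ell)\,\tilde N^\nu(dt,d\ell),\qquad Y_0=y.\tag{4}$$
Write $G_t$ for the function $G$ built from $(z_t,j_t)$. For any effort $\nu'$, rewriting the noise under $P^{\nu'}$ gives
$$e^{-rt}Y_t+\int_0^t re^{-rs}\big(\eta_s-h(\nu'_s)\big)ds=y+\int_0^t re^{-rs}\big(G_s(\nu'_s)-G_s(\nu_s)\big)ds+I_t ,\tag{5}$$
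where $I_t=\int_0^te^{-rs}\big(r\sigma z_s\,dW^{\nu'}_s+\int j_s\,d\tilde N^{\nu'}\big)$.

A *plan* is a bounded stopping time $\tau$ together with a bounded predictable process $c_t$ of simple controls, idle after $\tau$. The solution of (4) then satisfies $Y^y_t=Y^0_t+e^{rt}y$. The plan is *feasible at $y$* if $Y^y$ is bounded and nonnegative on $[0,\tau]$.

In that case the contract $(\tau,\eta,Y^y_\tau)$ is bounded. Taking expectations in (5) at $\tau$ shows that the plan's effort is a best response and that the agent's value is $y$. Hence the plan's payoff satisfies
$$\Pi(y):=E^\nu\Big[\int_0^\tau\rho e^{-\rho t}f^{c_t}dt+e^{-\rho\tau}F(Y^y_\tau)\Big]\le v(y).\tag{6}$$

**Proof of (i).** Choose constants $z,k$ so large that $(\bar a,\underline b)$ maximises $G$. Use this simple control, with $\eta=0$, until
$$\theta_n=n\wedge\inf\{t:|Y^0_t|\ge n\}.$$
Fix $y\ge n+k$. Then $Y^y$ is bounded and nonnegative on $[0,\theta_n]$. Put $D=e^{-r\theta_n}Y^y_{\theta_n}$.

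After $\theta_n$, take $z=k=0$ and the idle action. For $S\ge n$, pay $\eta_t=e^{rt}D/(rS)$ on $(S,2S]$ and nothing before. Stop at $2S$, when $Y^y=0$. This plan is feasible. By (1) and $\gamma r\le\rho$, its payments cost at most
$$C\int_S^{2S}e^{-\rho t}\big(1+e^{\gamma rt}S^{-\gamma}\big)dt\le C\big(e^{-\rho S}+S^{1-\gamma}\big),$$
with $C$ independent of $S$. Letting $S\to\infty$ in (6) gives
$$v(y)\ge M-(M+m)\,E^\nu e^{-\rho\theta_n}\qquad(y\ge n+k).$$
Up to $\theta_n$, the process $Y^0$ has the law of one fixed càdlàg process, so $E^\nu e^{-\rho\theta_n}\to0$. Thus $v(y)\to M$.

If $J^P=M$, then $\tau=\infty$, $\eta=0$ and $\nu=(\bar a,\underline b)$ almost everywhere. The agent then receives $-h(\bar a,\underline b)<0$, so $\nu$ is not a best response. ∎

From now on, $\gamma\delta>1$.

## 4. Smoothing supersolutions

A concave function $w$ has a second-order Taylor expansion almost everywhere, which defines $w''$. Its distributional second derivative is at most $w''(y)\,dy$.

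Call $w:(0,\infty)\to\mathbb R$ *excessive* if it is concave, $w\ge F$, and for almost every $y$,
$$w(y)\ge f^c+L^cw(y)\quad\text{for all simple $c$ with }k<y.\tag{7}$$
Call $\varphi\in C^2([0,\infty))$ a *smooth majorant* if it is concave, $\varphi\ge F$, and $\varphi(y)\ge f^c+L^c\varphi(y)$ for every $y\ge0$ and every control allowed at $y$.

**Lemma 1.** Let $\varphi$ be concave on $[0,\infty)$ and differentiable at $y$, and let $c$ be allowed at $y$. Replace $j$ by $-k$, where $k=(\int j\,d\Phi)^-\le y$. The result is a simple control, and the integral in $L^c\varphi(y)$ does not decrease.

*Proof.* If $\int j\,d\Phi\le0$, then $G$ is unchanged and Jensen's inequality applies. Otherwise $G$ is strictly increasing in $b$, so $b=m$. The pair $(a,m)$ remains a maximiser for $j=0$. The integral was nonpositive and becomes zero. ∎

**Lemma 2.** Let $w$ be lower semicontinuous with $|w|\le C(1+y^\mu)$. Suppose that whenever a test function $\varphi$ touches $w$ from below at $y>0$,
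$$w(y)\ge\max\{F(y),\,f^c+L^c\varphi(y)\}\quad\text{for all simple $c$ with }k<y.$$
Then $w$ is excessive. In particular, every supersolution is excessive.

*Proof.* Local $C^2$ minorants of $w$ can be glued to $-C(1+x^\mu)$ by a partition of unity. This produces test functions below $w$.

Suppose $w$ dips below its chord on some $[y_1,y_2]\subset(0,\infty)$. Let $Q$ be that chord plus $\varepsilon(x-y_1)(x-y_2)$. For small $\varepsilon>0$, the function $w-Q$ has an interior minimum. So some test function touches $w$ from below with positive second derivative. Taking $k=\eta=0$ and $z\to\infty$ contradicts the hypothesis. Hence $w$ is concave on $(0,\infty)$.

Now let $w$ have a second-order expansion at $y$, and let $c$ be simple with $k<y$. Near $y$, take $\varphi$ to be the Taylor polynomial minus $\varepsilon(x-y)^2$. If $k>0$, take $\varphi=w(y-k)-\varepsilon$ near $y-k$. Glue these pieces, apply the hypothesis, and let $\varepsilon\to0$. This gives (7) and $w(y)\ge F(y)$. By continuity, $w\ge F$ on $(0,\infty)$. ∎

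The next lemma is the key step. Raising the promised utility and the payment rate by the same amount changes neither the drift nor the incentives, and it only relaxes the jump constraint.

**Lemma 3.** Every excessive $w$ is a pointwise limit on $(0,\infty)$ of smooth majorants.

*Proof.* For $0<\varepsilon<1$, let $\chi$ be a smooth probability density with compact support in $(0,\varepsilon)$. Put
$$w_\varepsilon(y)=\int w(y+s)\chi(s)\,ds .$$
This function is smooth and concave on $[0,\infty)$. Moreover $w_\varepsilon''(y)\le\int w''(y+s)\chi(s)\,ds$.

Let $c$ be simple with $k\le y$. Apply (7) at $y+s$, with $\eta$ replaced by $\eta+s$. The drift coefficient is $\delta(y-\eta+h)$ for every $s$. Averaging over $s$ gives
$$w_\varepsilon(y)-L^cw_\varepsilon(y)\ge a-b+F(\eta+\varepsilon).$$
Also $w_\varepsilon(y)\ge F(y+\varepsilon)$.

By concavity and (1), there is a constant $K$ such that for all $x\ge0$,
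$$F(x+\varepsilon)\ge F(x)+\varepsilon F(x+1)\ge(1+K\varepsilon)F(x)-K\varepsilon .$$
Since $a-b\le M$, the function
$$\varphi_\varepsilon=\frac{w_\varepsilon+K\varepsilon(1+M)}{1+K\varepsilon}$$
satisfies $\varphi_\varepsilon\ge F$ and $\varphi_\varepsilon(y)-L^c\varphi_\varepsilon(y)\ge f^c$. By Lemma 1 it is a smooth majorant. Clearly $\varphi_\varepsilon\to w$. ∎

One power function handles both ends of the half-line.

**Lemma 4.** For small $\omega>0$, the function $\psi(y)=y^\omega$ satisfies $L^c\psi(y)\le\psi(y)$ for every control allowed at $y>0$. A large multiple of $\psi$ is excessive.

*Proof.* The inequality $G(a,b)\ge G(0,m)$ gives $h(a,b)\le\bar a|z|+y/r$. Put $t=|z|/y$ and take $\omega\le1/2$. The jump integral is nonpositive, so
$$L^c\psi\le\omega\psi\big[\delta(1+1/r+\bar at)-\kappa t^2/2\big]\le\omega\psi\big[C_0-\kappa t^2/4\big],$$
where $C_0$ depends only on the data. Take also $\omega C_0\le1/2$. Treating $y\ge1$ and $y\le1$ separately,
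$$\psi-L^c\psi\ge\tfrac12y^\omega+\tfrac14\kappa\omega z^2y^{\omega-2}\ge\min\{\tfrac12,\tfrac14\kappa\omega z^2\}.$$

If $f^c>0$, then $a>\underline b$. In that case $G(a,b)\ge G(0,b)$ gives
$$\bar a|z|\ge\min_{b'\in B}\big[h(\underline b,b')-h(0,b')\big]>0 .$$
So $\psi-L^c\psi$ is bounded away from zero whenever $f^c>0$. Since $f^c\le M$, a large multiple of $\psi$ satisfies (7). ∎

## 5. The value is the least excessive function

**Lemma 5.** Let $\varphi$ be a smooth majorant. Consider any contract, admissible or not, with a best response $\nu$ and agent's value $y<\infty$. Then $J^P\le\varphi(y)$. In particular, $\varphi\ge v$ and $\varphi\ge\bar F$.

*Proof.* We may assume $J^P>-\infty$. Let $Y$ be the càdlàg continuation utility
$$Y_t=E^\nu\Big[\int_t^\infty re^{-r(s-t)}\big(\eta_s-h(\nu_s)1_{s\le\tau}\big)ds\ \Big|\ \mathcal F_t\Big].$$
Then $Y_0=y$, and $Y_\tau=\zeta$ on $\{\tau<\infty\}$. By martingale representation, $Y$ satisfies (4) on $[0,\tau]$ for some $z,j$. Put
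$$\theta_n=\tau\wedge n\wedge\inf\Big\{t:|Y_t|+\int_0^t\Big(z_s^2+\int|j_s|\,d\Phi\Big)ds\ge n\Big\}.$$

*Step 1. Almost everywhere on $[0,\tau]$, the tuple $c_t=(\eta_t,z_t,j_t,\nu_t)$ is a control allowed at $Y_{t-}$.*

We have $Y_t\ge0$, since otherwise the agent would gain by idling after $t$ on $\{Y_t<0\}$. So no jump takes $Y$ below zero. The compensator of $N$ is at least $(\underline b/m)\,dt\,\Phi(d\ell)$, and hence $Y_{t-}+j_t\ge0$ almost everywhere.

Fix $(a,b)\in A\times B$. Let $\nu'_t=(a,b)$ when $t\le\theta_n$ and $G_t(a,b)>G_t(\nu_t)$, and let $\nu'_t=\nu_t$ otherwise. This is an effort, because it differs from $\nu$ only before time $n$. Its continuation utility at $\theta_n$ is $Y_{\theta_n}$. The process $I$ in (5), stopped at $\theta_n$, is a $P^{\nu'}$-martingale. So $\nu'$ earns
$$y+E^{\nu'}\int_0^{\theta_n}re^{-rt}\big(G_t(a,b)-G_t(\nu_t)\big)^+dt .$$
This cannot exceed $y$. Let $n\to\infty$, and let $(a,b)$ range over a countable dense set. It follows that $\nu_t$ maximises $G_t$ almost everywhere.

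*Step 2. Itô's formula.*

Apply Itô's formula to $e^{-\rho t}\varphi(Y_t)$ up to $\theta_n$. The first-order stochastic integrals are martingales, because $\varphi'(Y_{t-})$ is bounded there. The remaining jump terms are nonpositive, so they have the same expectation as their compensator. Step 1 and the definition of a smooth majorant give
$$\varphi(y)\ge E^\nu\Big[\int_0^{\theta_n}\rho e^{-\rho t}f^{c_t}dt+e^{-\rho\theta_n}F(Y_{\theta_n})\Big].\tag{8}$$

*Step 3. The limit.*

Since $r>\rho/\gamma$, Hölder's inequality gives, for any $p\ge0$,
$$\Big(\int_0^\infty re^{-rs}p_s\,ds\Big)^\gamma\le C\int_0^\infty e^{-\rho s}p_s^\gamma\,ds .\tag{9}$$
Combining this with the definition of $Y$, conditional Jensen and (1),
$$E^\nu\big[e^{-\rho\theta_n}|F(Y_{\theta_n})|1_{\theta_n<\tau}\big]\le C\,E^\nu\Big[1_{\theta_n<\tau}\int_{\theta_n}^\infty e^{-\rho s}(1+\eta_s^\gamma)\,ds\Big].$$
The integral over $[0,\infty)$ has finite expectation, because $J^P>-\infty$. On $\{\tau<\infty\}$ we have $\theta_n=\tau$ eventually, and on $\{\tau=\infty\}$ we have $\theta_n\to\infty$. So the last bound tends to zero. By dominated convergence, the right side of (8) tends to $J^P$. ∎

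Call a plan *safe at $y$* if $Y^y$ stays in a fixed compact subset of $(0,\infty)$ on $[0,\tau]$. For $y>0$, let $v_0(y)$ be the supremum of $\Pi(y)$ over plans safe at $y$. Put $v_0(0)=0$. Stopping at once and (6) give $F\le v_0\le v\le M$.

**Lemma 6.** The function $v_0$ is excessive.

*Proof.* Recall that $Y^y_t=Y^0_t+e^{rt}y$ and that $\tau$ is bounded. So each plan is safe on an open set, and its payoff is continuous there. Together with $v_0\ge F$, this makes $v_0$ lower semicontinuous on $[0,\infty)$. We check the hypothesis of Lemma 2.

Let $\varphi$ touch $v_0$ from below at $y>0$, and let $c$ be simple with $k<y$. Suppose $f^c+L^c\varphi>\varphi$ at $y$. The same then holds on $(y-d,y+d)$ for some $0<d<y-k$.

Use $c$ until $\theta$, the minimum of $1$ and the exit time of $Y^y$ from this interval. Up to $\theta$, the state stays in $\mathcal K=[y-d-k,y+d]\subset(0,\infty)$. By Itô's formula,
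$$\Delta:=E^\nu\Big[\int_0^\theta\rho e^{-\rho t}f^c\,dt+e^{-\rho\theta}\varphi(Y^y_\theta)\Big]-\varphi(y)>0 .$$

Since $\varphi\le v_0$, each point of $\mathcal K$ is interior to a compact interval on which some plan is safe and has payoff above $\varphi-\Delta/2$. Finitely many such intervals cover $\mathcal K$. At time $\theta$, select the first one containing $Y^y_\theta$. Run its plan on the increments of $(W,N)$ after $\theta$.

Only finitely many plans are involved, so the result is a plan that is safe at $y$. Under the reference measure, these increments form a copy of $(W,N)$ independent of $\mathcal F_\theta$. The Girsanov density factorises at $\theta$. The new plan therefore has payoff at least $\varphi(y)+\Delta/2>v_0(y)$, a contradiction. ∎

By Lemmas 3 and 5, every excessive function dominates $v$ and $\bar F$ on $(0,\infty)$. Applying this to $v_0\le v$ gives
$$v=v_0\text{ is the least excessive function, and }v\ge\bar F.\tag{10}$$

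## 6. Proof of (ii)

**Continuity.** Lemma 4 and (10) give $F(y)\le v(y)\le Cy^\omega$. Hence $v$ is continuous and concave on $[0,\infty)$. It follows that $V$ is concave. It is also nonincreasing, so $V'(0+)\le0$.

**Growth.** Take a contract with best response $\nu$ and agent's value $y$. Put $p_t=E^\nu\eta_t$. Jensen's inequality gives
$$J^P\le M+\int_0^\infty\rho e^{-\rho t}F(p_t)\,dt .$$
Since $h\ge0$, we have $y\le\int_0^\infty re^{-rt}p_t\,dt<\infty$. Scale $p$ down until equality holds, which only increases $F(p_t)$. The definition of $\bar F$ with $T=\infty$ then gives $J^P\le M+m+\bar F(y)$.

**Supersolution property.** Let $\varphi$ touch $v$ from below at $y>0$. By concavity, $v$ is differentiable at $y$ and $v'(y)=\varphi'(y)$. The jump integral of $\varphi$ is then at most that of $v$.

Let $R^c(x)$ denote $f^c+L^cv(x)$ without its second-order term, computed with the right derivative of $v$. By (10) and Lemma 1, it suffices to show
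$$\kappa z^2\varphi''(y)\le v(y)-R^c(y)\quad\text{for simple $c$ with }k\le y .$$
By (7), $\kappa z^2v''\le v-R^c$ almost everywhere on $(y,\infty)$. The right side is right-continuous at $y$. Integrating twice gives, as $t\downarrow0$,
$$\kappa z^2\big(v(y+t)-v(y)-tv'(y)\big)\le\big(v(y)-R^c(y)+o(1)\big)\,t^2/2 .$$
Since $\varphi\le v$, the claim follows.

**Subsolution property.** For $x>0$, $t,p\in\mathbb R$ and $q\le0$, put
$$\Lambda(x,t,p,q)=\sup_{c\text{ simple},\,k\le x}\Big\{f^c+\delta(x-\eta+h(a,b))p+\kappa z^2q+\frac b{m\rho}\big(v(x-k)-t+kp\big)\Big\}-t .$$
This function is upper semicontinuous. To see this, fix $\bar z>\max|\partial_ah|$. Truncating $z$ to $[-\bar z,\bar z]$ preserves the maximisers of $G$ and does not lower the expression. By (1), $\eta$ may be bounded locally uniformly in $p$. Thus, locally, we maximise a continuous function of bounded variables under closed constraints.

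Let $\varphi$ touch $v$ from above at $y>0$, and put $p=\varphi'(y)$ and $q=\varphi''(y)$. If $q>0$, then (3) is trivial. So assume that $q<0$, or that $q=0$ and $v$ is not affine near $y$. Suppose (3) fails. Since $v\le\varphi$,
$$v(y)>F(y)\qquad\text{and}\qquad\Lambda(y,v(y),p,q)<0 .$$

On $\mathcal I=[y-d,y+d]$, define a concave $C^2$ function $Q$ as follows.

- If $q<0$, take $Q=\varphi+(x-y)^4-d^4$, with $d$ small.
- If $q=0$ and $v$ is differentiable at $y$, take the chord of $v$ over $\mathcal I$.
- If $q=0$ and $v$ has a kink at $y$, take $Q=v(y)-\varepsilon+p_1(x-y)$. Here $p_1$ is near $p$ and strictly between the one-sided derivatives of $v$, and $\varepsilon>0$ is chosen last and small.

In each case $Q(y)<v(y)$, and $Q\ge v$ at the endpoints of $\mathcal I$. Moreover $(Q,Q',Q'')$ can be made uniformly close to $(v(y),p,q)$. So we can arrange that $Q>F$ and $\Lambda(x,Q,Q',Q'')<0$ on $\mathcal I$.

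Put $\tilde v=\min(v,Q)$ on $\mathcal I$ and $\tilde v=v$ elsewhere. Then $F\le\tilde v\le v$. The function $\tilde v$ is concave on each of the three pieces, and it touches $v$ from below at the two junctions. Hence it is concave.

At almost every point, the value and first two derivatives of $\tilde v$ are those of $v$ or those of $Q$. In either case (7) holds for $\tilde v$, because $\tilde v(x-k)\le v(x-k)$. Thus $\tilde v$ is excessive and $\tilde v(y)<v(y)$. This contradicts (10).

**Comparison and uniqueness.** Let $u$ be a subsolution with $u(0)\le0$ and $u-\bar F$ bounded above. Let $w$ be any supersolution. We show that $u\le w$ on $(0,\infty)$.

Take a smooth majorant $\varphi$ and $\lambda>0$. Put $\Psi=\varphi+\lambda\psi$, with $\psi$ from Lemma 4. This is a test function with $\Psi''<0$. By Lemmas 4 and 5,
$$H\Psi\le\Psi\ \text{ on }(0,\infty),\qquad\Psi\ge\bar F+\lambda\psi .$$
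So $u-\Psi$ is nonpositive at $0$ and tends to $-\infty$ at infinity. If it were positive somewhere, it would attain a positive maximum at some $y>0$. Adding a constant to $\Psi$ does not change $H\Psi$, so (3) would give
$$u(y)\le\max\{\bar F(y),H\Psi(y)\}\le\Psi(y),$$
a contradiction.

Letting $\lambda\to0$ gives $u\le\varphi$. Lemmas 2 and 3 now give $u\le w$. Applying this in both directions to $v$ and any other solution in the stated class proves uniqueness. ∎

**Remark.** The proof in [PR] passes through a reduced problem, in which one controls (4) under moment conditions and receives $\bar F(Y_\tau)$ on stopping. For $\gamma\delta>1$ its value is also $v$. Safe plans satisfy those conditions and $\bar F\ge F$, so that value is at least $v_0=v$. Conversely, the moment conditions allow expectations in (5) at $\tau$, so each control defines a contract with agent's value $y$. The proof of Lemma 5 then applies with terminal reward $\bar F$, because $\varphi\ge\bar F$ and (9) gives $\bar F(y)\le C-y^\gamma/C$.

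## 7. The corrections are necessary

**Proposition.** Let $r,\rho,\sigma,F$ be arbitrary with $\gamma\delta>1$. There are $A,B,\Phi,h$ satisfying the assumptions of [PR] for which:

(a) $v'(0+)>0$ and $V(0)>0$;

(b) no continuous solution of (2) at bounded distance from $\bar F$ satisfies (3) for all test functions touching from above.

*Proof.* Fix $m>2+\delta+\delta/r$. Take $A=\{0,2\}$, $B=\{1,m\}$, and let $\Phi$ be the point mass at $m$. For $\lambda>0$, take the strictly convex cost
$$h(a,b)=\lambda\Big(\frac{a^2}4+\frac{(m-b)^2}{(m-1)^2}\Big).$$
Here $M=1$.

(a) The values $z=\lambda$ and $k=2r\lambda$ make $(2,1)$ a maximiser of $G$. Use this control, with $\eta=0$, until $\tau=1\wedge\inf\{t:|Y^0_t|\ge\lambda\}$. This plan is feasible at $y=\lambda(1+2r)$.

Neither $\tau$, nor $P^\nu$, nor the bounded process $Y^y/\lambda$ on $[0,\tau]$ depends on $\lambda$. As $\lambda\to0$, the payoff therefore tends to $E^\nu[1-e^{-\rho\tau}]>0$. Fix $\lambda$ for which the payoff is positive. Then $V(0)\ge v(y)>0$. Concavity and $v(0)=0$ give $v'(0+)>0$.

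(b) Let $0<y<r\lambda$. A control allowed at $y$ has $\int j\,d\Phi>-r\lambda$. This forces $b=m$, and so $h\le\lambda$. Hence every affine $\varphi$ with slope in $[0,1/(r\lambda)]$ satisfies
$$H\varphi(y)\le2-m+\delta+\delta/r<0.\tag{11}$$

It follows that $w(y)=\min\{y/(r\lambda),1\}$ is excessive. Below $r\lambda$ use (11), and above $r\lambda$ use $f^c\le1$ and $L^cw\le0$. By (10), $v\le w$, so $0<v'(0+)\le1/(r\lambda)$.

For small $y>0$, a supporting line $\varphi$ of $v$ at $y$ therefore satisfies (11), while $v(y)>0\ge\bar F(y)$. So $v$ violates (3) for this test function. A solution as in (b) would equal $v$ by the uniqueness in the Theorem. Hence there is none. ∎

Taking $\delta>1$ in (a) disproves the printed derivative clause for $v$. Since $V(0)>0$, the function $V$ does not solve (2) either. Thus an agent who is more impatient than the principal can earn an informational rent.
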